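\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{Notation}[thm]{Notation}

\newcommand{\comp}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\vp}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\hp}[1]{\langle #1\rangle}
\newcommand{\cf}[4]{#1\,{}_{#2}\!\ast_{#3}#4}
\newcommand{\step}[1]{\par\vspace{2mm}\noindent{\bf #1}}

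\begin{document}

\title{The classification of multi-state independences\\ in non-commutative probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hasebe's $\alpha$-free product is an associative product for triplets of states that contains the free, Boolean, monotone and antimonotone products and their conditional versions. We prove a converse. For any number of states, finite or countably infinite, every positive associative universal product is assembled from $\alpha$-free products and tensor products. The conclusion persists if positivity is replaced by the factorization of moments of length two. For finitely many states it also persists if the product is defined on states only. In particular, no new independence appears with four or more states, and tensor independence has no conditional version. For one, two, three and four states there are exactly $5$, $33$, $260$ and $2341$ products.
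\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Backgrounds}

A notion of independence can be encoded by a rule that joins linear functionals on two algebras to a linear functional on their free product. For a single functional, the associative and functorial rules are well understood. Speicher \cite{Spe} and Ben Ghorbal and Sch\"urmann \cite{BGS02} treated the symmetric ones. Muraki \cite{Mur02,Mur03,Mur13} removed symmetry and showed that, under a normalization or under positivity, only the tensor, free, Boolean, monotone and antimonotone products exist. Gerhold and Lachs \cite{GL} studied what happens without the normalization.

More rules appear when each algebra carries several functionals. For pairs there are the c-free product of Bo\.zejko, Leinert and Speicher \cite{BLS,BS} and the c-monotone product of Hasebe \cite{Has11}. In \cite{Has}, Hasebe constructed the $\alpha$-free product for triplets, also known as the indented product, and proved that it is associative. It contains all the products named so far except the tensor product. Other frameworks that mix independences, such as those of Cabanal-Duvillard and Ionescu \cite{CDI}, Jekel and Liu \cite{JL} and Gilliers and Jekel \cite{GJ}, do not in general come from a single associative binary operation.

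Manzel and Sch\"urmann \cite{MS} developed a general theory of products for several functionals and several faces. They proved a moment expansion, constructed cumulants, and recorded the classification as an open problem; see also \cite[Section 5.4]{GLS} and \cite{Ger}. The later classification results of Gerhold, Hasebe and Ulrich \cite{GHU} and of Gerhold and Var\v{s}o \cite{GV} concern several faces and one functional. We know of no earlier classification for two or more functionals, even in the positive symmetric case.

The present paper gives the classification for one face and any finite or countable number of functionals. Subsection \ref{subsec:pre} fixes the axioms, Subsection \ref{subsec:aim} formulates the questions, and Subsection \ref{subsec:main} answers them.

\subsection{Preliminaries: products for tuples of linear functionals}\label{subsec:pre}

Algebras are complex and associative, and need not have a unit.

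\begin{Notation}
Throughout, $m\in\N\cup\{\infty\}$.
\begin{enumerate}[label=\rm(\alph*)]
\item We write $[n]=\{1,\dots,n\}$ and $[\infty]=\N$.
\item $R=\comp^{[m]}$ is the algebra with coordinatewise operations and unit $\one$. The coordinates of $u\in R$ are $u_k$, and we put $u_0:=0$.
\item $\cA_1\star\cA_2$ is the nonunital free product, and $\cA_1\ast\cA_2$ is the unital free product of unital algebras.
\item $\wh\cA=\comp1\oplus\cA$ is the unitization of $\cA$, and $\wh\vp$ is the unital extension of a linear functional $\vp$. We put $\delta:=\wh0$ and identify $\wh\cA_1\ast\wh\cA_2$ with the unitization of $\cA_1\star\cA_2$.
\item A \emph{word} in a free product is a product of \emph{letters}, each lying in one of the factors. It is \emph{alternating} if neighboring letters lie in different factors. Multiplying out neighbors from the same factor makes any word alternating; the resulting number of letters is its \emph{reduced length}.
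\end{enumerate}
\end{Notation}

An \emph{$m$-algebraic probability space} is an algebra $\cA$ with a linear map $\vp=(\vp^k)_{k\in[m]}\colon\cA\to R$. In accordance with (b), $\vp^0:=0$. A linear functional on a $\ast$-algebra is a \emph{restricted state} if its unital extension is positive.

\begin{defi}[cf.\ \cite{MS}]
A \emph{universal product} assigns to any two $m$-algebraic probability spaces $(\cA_i,\vp_i)$ a linear map $\vp_1\odot\vp_2\colon\cA_1\star\cA_2\to R$ such that:
\begin{enumerate}[label=\rm(U\arabic*),leftmargin=40pt]
\item\label{U1} $(\vp_1\circ j_1)\odot(\vp_2\circ j_2)=(\vp_1\odot\vp_2)\circ(j_1\star j_2)$ for all homomorphisms $j_i\colon\cB_i\to\cA_i$;
\item\label{U2} $\vp_1\odot\vp_2$ restricts to $\vp_i$ on $\cA_i$;
\item\label{U3} $(\vp_1\odot\vp_2)\odot\vp_3=\vp_1\odot(\vp_2\odot\vp_3)$.
\end{enumerate}
It is \emph{positive} if it sends tuples of restricted states to tuples of restricted states. It is \emph{natural} if
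\begin{equation}\label{eq:N}
(\vp_1\odot\vp_2)(ab)=(\vp_1\odot\vp_2)(ba)=\vp_1(a)\vp_2(b),\qquad a\in\cA_1,\ b\in\cA_2.
\end{equation}
\end{defi}

Each component of $\vp_1\odot\vp_2$ is allowed to depend on all components of $\vp_1$ and $\vp_2$.

We next recall the basic constructions; in the rest of this subsection the functionals are scalar valued. The \emph{tensor product} $\vp_1\otimes\vp_2$ sends a word to $\wh\vp_1(x_1)\wh\vp_2(x_2)$, where $x_i$ is the product, in the original order, of its letters from $\cA_i$.

\begin{defi}[\cite{BLS,BS}]
Let $\vp_i,\psi_i$ be unital linear functionals on unital algebras $\cA_i$, $i=1,2$. The \emph{c-free product} $\vp=\cf{\vp_1}{\psi_1}{\psi_2}{\vp_2}$ is the unique unital linear functional on $\cA_1\ast\cA_2$ such that
\begin{equation}\label{eq:CF}
\vp(a_1\cdots a_n)=\vp_{i_1}(a_1)\cdots\vp_{i_n}(a_n)
\end{equation}
for every alternating word with $a_p\in\ker\psi_{i_p}\subseteq\cA_{i_p}$ for all $p$.
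\end{defi}

The c-free product of states is a state \cite[Theorem 2.2]{BLS}. For $a,a'\in\cA_1$ and $b\in\cA_2$, centering gives $\vp(ab)=\vp(ba)=\vp_1(a)\vp_2(b)$ and
\begin{equation}\label{eq:aba}
\vp(aba')=\psi_2(b)\vp_1(aa')+[\vp_2(b)-\psi_2(b)]\vp_1(a)\vp_1(a').
\end{equation}
The same formula holds with the two algebras interchanged. The free, Boolean, monotone and antimonotone products are the restrictions of $\cf{\wh\vp_1}{\psi_1}{\psi_2}{\wh\vp_2}$ to $\cA_1\star\cA_2$ for
\[
(\psi_1,\psi_2)=(\wh\vp_1,\wh\vp_2),\quad(\delta,\delta),\quad(\delta,\wh\vp_2),\quad(\wh\vp_1,\delta),
\]
respectively; see \cite[Subsection 1.3]{Has}, where the last two identifications are credited to Franz. We use the following two theorems without reproving them.

\begin{thm}[Muraki \cite{Mur03}]\label{thm:Muraki}
For $m=1$, the natural universal products are the tensor, free, Boolean, monotone and antimonotone products.
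\end{thm}

\begin{thm}[Hasebe {\cite[Section 2]{Has}}]\label{thm:Hasebe}
The $\alpha$-free product of triplets of unital linear functionals,
\[
(\vp_1,\psi_1,\theta_1)\leftthreetimes(\vp_2,\psi_2,\theta_2)
=(\cf{\vp_1}{\theta_1}{\psi_2}{\vp_2},\ \cf{\psi_1}{\theta_1}{\psi_2}{\psi_2},\ \cf{\theta_1}{\theta_1}{\psi_2}{\theta_2}),
\]
is associative.
\end{thm}

The last two components form a product for pairs, called the $\beta\gamma$-free product.

\subsection{Aims and motivations}\label{subsec:aim}

Passing from one functional to two produces new associative products, and so does passing from two to three. One may expect a fourth functional to produce more. One may also hope that additional functionals can bring tensor independence into the unification of Theorem \ref{thm:Hasebe}, for instance through a product related to the tensor product as the c-free product is related to the free product. Finally, positive two-faced products come in continuous families \cite{GHU}, and the same could happen for several states.

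Our aim is to show that none of these things happens. We do not assume that a product is symmetric, is made of c-free products, or has an operator model on a prescribed Hilbert space.

\subsection{Main results}\label{subsec:main}

The products are parametrized by the following discrete data.

\begin{defi}\label{def:admissible}
Let $T\subseteq[m]$ and $g,h\colon[m]\to[m]\cup\{0\}$, and put $g(0)=h(0)=0$. The triple $(g,h,T)$ is \emph{admissible} if for all $k\in[m]$:
\begin{enumerate}[label=\rm(A\arabic*),leftmargin=40pt]
\item\label{A1} $g(g(k))=g(k)$ and $h(h(k))=h(k)$;
\item\label{A2} $g(h(k))=g(k)$ if $h(k)\ne0$, and $h(g(k))=h(k)$ if $g(k)\ne0$;
\item\label{A3} $g(k)=h(k)=k$ if $k\in T$, and $g(k),h(k)\notin T$ if $k\notin T$.
\end{enumerate}
For such a triple we define, on $\cA_1\star\cA_2$,
\begin{equation}\label{eq:model}
(\vp_1\odot_{g,h,T}\vp_2)^k:=
\begin{cases}
\vp_1^k\otimes\vp_2^k,&k\in T,\\[1mm]
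\cf{\wh\vp_1^{\,k}}{\wh\vp_1^{\,h(k)}}{\wh\vp_2^{\,g(k)}}{\wh\vp_2^{\,k}},&k\notin T.
\end{cases}
\end{equation}
\end{defi}

\begin{thm}\label{thm:main}
Let $m\in\N\cup\{\infty\}$. For a universal product $\odot$ the following are equivalent:
\begin{enumerate}[label=\rm(\roman*)]
\item $\odot$ is positive;
\item $\odot$ is natural;
\item $\odot=\odot_{g,h,T}$ for an admissible triple $(g,h,T)$.
\end{enumerate}
Every admissible triple occurs, and different triples give different products.
\end{thm}

\begin{cor}\label{cor:ten}
Let $\odot$ be a positive or natural universal product, with triple $(g,h,T)$. For every $k\in[m]$, the at most three functionals indexed by $\{k,g(k),h(k)\}\setminus\{0\}$ are multiplied among themselves. Their product is the tensor product if $k\in T$. Otherwise it is given by the following table, where $k,l,l'$ are distinct and nonzero.
\begin{center}
\begin{tabular}{c|l||c|l}
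$(g(k),h(k))$&product&$(g(k),h(k))$&product\\\hline
$(k,k)$&free&$(l,l)$&c-free\\
$(k,0)$&monotone&$(l,0)$&c-monotone\\
$(0,k)$&antimonotone&$(0,l)$&c-antimonotone\\
$(k,l)$ or $(l,k)$&$\beta\gamma$-free&$(l,l')$&$\alpha$-free\\
$(0,0)$&Boolean&&
\end{tabular}
\end{center}
For finite $m$, the number $N_m$ of positive universal products is given by
\[
1+\sum_{m\ge1}N_m\frac{x^m}{m!}=\exp\bigl(2x+(3x+x^2)e^x\bigr).
\]
\end{cor}

Thus Theorem \ref{thm:Hasebe} cannot be extended: the $\alpha$-free product accounts for every component that is not a tensor product. By \ref{A3}, a tensor component never interacts with another component.

From the viewpoint of operator algebras it is artificial to require a product of states to be defined on all linear functionals. This requirement can be removed. As in \cite{GHU} for one functional, by a \emph{universal product of states} we mean an operation that is defined only for $m$-tuples of restricted states on $\ast$-algebras, produces such tuples, and satisfies \ref{U1} for $\ast$-homomorphisms, \ref{U2} and \ref{U3}.

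\begin{thm}\label{thm:states}
Let $m$ be finite. Every universal product of states is the restriction of $\odot_{g,h,T}$ for a unique admissible triple $(g,h,T)$.
\end{thm}

Section \ref{sec:model} verifies that \eqref{eq:model} is a positive natural product. Section \ref{sec:coeff} shows that an arbitrary universal product is determined by the part of it that is bilinear in $\vp_1$ and $\vp_2$. Section \ref{sec:class} computes this part for natural products and proves Theorem \ref{thm:main}. Section \ref{sec:variants} proves Theorem \ref{thm:states}, treats unital algebras, and shows that no finite list exists if both positivity and \eqref{eq:N} are dropped. Products with several faces are not considered.

\section{The products associated with admissible triples}\label{sec:model}

\subsection{The shape of admissible triples}\label{subsec:shape}

Call $(g(k),h(k))$ the \emph{type} of $k$. Conditions \ref{A1}--\ref{A3} say exactly that every $k\in T$ has type $(k,k)$ and that, for $k\notin T$,
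\begin{equation}\label{eq:type}
\text{each nonzero entry of the type of $k$ lies outside $T$ and has the same type as $k$.}
\end{equation}
Group together the indices outside $T$ that have a common type other than $(0,0)$, and leave the remaining indices as singletons. An admissible triple then amounts to a partition of $[m]$ into blocks of the following kinds:
\begin{itemize}
\item a singleton, marked either ``tensor'' or ``type $(0,0)$'';
\item a block with a distinguished element $l$ and one of the types $(l,l)$, $(l,0)$, $(0,l)$;
\item a block with an ordered pair $(l,l')$ of distinct elements, which is its type.
\end{itemize}
The exponential generating functions of these kinds are $2x$, $3xe^x$ and $x^2e^x$. Hence admissible triples are counted by the series in Corollary \ref{cor:ten}, whose first values are $5$, $33$, $260$, $2341$. The table in that corollary is read off from \eqref{eq:model} and \eqref{eq:type}; the c-monotone and c-antimonotone products are the specializations $\theta=\delta$ and $\psi=\delta$ of the $\alpha$-free product \cite[Subsection 1.4]{Has}. So Corollary \ref{cor:ten} follows from Theorem \ref{thm:main}.

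\subsection{The associativity}

\begin{prop}\label{prop:model}
If $(g,h,T)$ is admissible, then $\odot_{g,h,T}$ is a positive natural universal product.
\end{prop}

\begin{proof}
Positivity, \ref{U1}, \ref{U2} and \eqref{eq:N} are inherited componentwise from the tensor and c-free products. Associativity is clear for $k\in T$.

Let $k\notin T$, $\Phi=\vp_1\odot_{g,h,T}\vp_2$, $\psi_i=\wh\vp_i^{\,g(k)}$ and $\theta_i=\wh\vp_i^{\,h(k)}$. We claim that
\begin{equation}\label{eq:triplet}
(\wh\Phi^k,\wh\Phi^{g(k)},\wh\Phi^{h(k)})=(\wh\vp_1^{\,k},\psi_1,\theta_1)\leftthreetimes(\wh\vp_2^{\,k},\psi_2,\theta_2).
\end{equation}
For a component with nonzero index this follows from \eqref{eq:model} and \eqref{eq:type}. For a component with index $0$ it reads $\delta=\cf{\delta}{\theta_1}{\psi_2}{\delta}$, which holds because $\delta$ is multiplicative and therefore satisfies \eqref{eq:CF}. Now \eqref{eq:triplet} and Theorem \ref{thm:Hasebe} give \ref{U3} for the $k$-th component.
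\end{proof}

\section{The coefficients of a universal product}\label{sec:coeff}

In this section $\odot$ is an arbitrary universal product. For $x\in\cA_i$ we abbreviate $\vp_i(x)\in R$ to $\vp(x)$.

\subsection{The moment expansion}

A \emph{list} is a nonempty finite sequence of distinct indices. For $L=(p_1,\dots,p_s)$ we put $a_L=a_{p_1}\cdots a_{p_s}$. The indices need not increase. A \emph{list partition} of $[n]$ is a set of lists in which every element of $[n]$ occurs exactly once. For $\bfi=(i_1,\dots,i_n)$ we write $\pi\prec\bfi$ if $\pi$ is a list partition of $[n]$ and $p\mapsto i_p$ is constant on each of its lists.

For finite $m$ the next lemma is due to Manzel and Sch\"urmann \cite{MS}, following \cite{BGS02}. We include a proof that also covers $m=\infty$.

\begin{lem}\label{lem:expansion}
For every $\bfi\in\{1,2\}^n$ there are unique multilinear maps $c_{\bfi,\pi}\colon R^\pi\to R$ such that, for all $(\cA_i,\vp_i)$ and all $a_p\in\cA_{i_p}$,
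\begin{equation}\label{eq:expansion}
(\vp_1\odot\vp_2)(a_1\cdots a_n)=\sum_{\pi\prec\bfi}c_{\bfi,\pi}\bigl((\vp(a_L))_{L\in\pi}\bigr).
\end{equation}
\end{lem}

\begin{proof}
By \ref{U1} we may assume that $\cA_i$ is freely generated by the $a_p$ with $i_p=i$. The values of $\vp_i$ on monomials can then be prescribed at will. Letting all of them vanish except the $\vp(a_L)$ with $L\in\pi$ proves uniqueness.

Fix $p$. Let $f_0,f_1,f_2$ be the restrictions of $\vp_{i_p}$ to the monomials of degree $0$, $1$ and at least $2$ in $a_p$. Write the left side of \eqref{eq:expansion} as $\Phi(f_0,f_1,f_2)$, and adjoin a new generator $y$ to $\cA_{i_p}$. For arbitrary $f_1',f_2',f_2''$ there is a linear map on the enlarged algebra whose pullbacks under $a_p\mapsto a_p$, $a_p\mapsto y$ and $a_p\mapsto a_p+y$ are
\[
(f_0,f_1,f_2),\qquad(f_0,f_1',f_2'),\qquad(f_0,f_1+f_1',f_2'').
\]
Indeed, the first two requirements leave free the values on monomials containing both $a_p$ and $y$, and these can be chosen to meet the third. By \ref{U1},
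\[
\Phi(f_0,f_1+f_1',f_2'')=\Phi(f_0,f_1,f_2)+\Phi(f_0,f_1',f_2').
\]
So $\Phi$ is independent of $f_2$ and additive in $f_1$. Rescaling $a_p$ shows that it is linear in $f_1$.

Since $p$ was arbitrary, $\Phi$ depends only on the variables $\vp(a_L)$, and for every $p$ it is linear in the family of variables with $p\in L$. Expand by this linearity for $p=1,\dots,n$ in turn. In each resulting term, all variables with $p\in L$ except at most one have been set to zero, for every $p$. The term vanishes unless exactly one remains for every $p$. The remaining lists then form a list partition, and the term is multilinear in their variables.
\end{proof}

Substituting \eqref{eq:expansion} into itself gives an expansion of the same form for triple products, again with unique coefficients. Uniqueness also shows that two neighboring letters from the same algebra may be treated as one letter. In particular,
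\begin{equation}\label{eq:neighbors}
c_{\bfi,\pi}=0\quad\text{if $i_p=i_{p+1}$ and $p,p+1$ lie in different lists of $\pi$.}
\end{equation}

\subsection{The reduction to two lists}

In the classifications \cite{Spe,Mur02,GV}, the main role is played by the highest coefficients for an arbitrary number of algebras. We show that those for two algebras already suffice. A \emph{highest coefficient} will mean a bilinear map $c_{\bfi,\pi}$ where $\pi$ consists of one list from each of the two algebras.

\begin{prop}\label{prop:reduction}
If $\bfi$ is not constant, then every $c_{\bfi,\pi}$ is an integer linear combination of iterated compositions of highest coefficients. The combination can be chosen independently of $\odot$.
\end{prop}

\begin{proof}
We use induction on $r=|\pi|$, the case $r=2$ being trivial. Let $r\ge3$. For a nonempty proper subset $U$ of $\pi$, let $c_U$ be the coefficient of $\pi$ when the lists in $U$ belong to the first algebra and the other lists to the second.

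Suppose that $\emptyset\ne U\subsetneq U'\subsetneq\pi$. Assign the lists in $U$, $U'\setminus U$ and $\pi\setminus U'$ to $\cA_1$, $\cA_2$ and $\cA_3$. We compute the coefficient of $\pi$ in $(\vp_1\odot\vp_2)\odot\vp_3$. First expand the outer product over list partitions $\rho$, and then expand $\vp_1\odot\vp_2$ on the lists of $\rho$ that lie in $\cA_1\star\cA_2$. Each list of $\rho$ produces at least one list of $\pi$, so $|\rho|\le r$. By \ref{U2}, a list lying in a single $\cA_i$ is left unchanged, and any other list produces at least two. Thus $|\rho|=r$ forces $\rho=\pi$, which contributes $c_{U'}$. In all other contributions the outer coefficient has fewer than $r$ lists. So do the inner coefficients, because some list of $\pi$ belongs to $\cA_3$.

In the same way, the coefficient of $\pi$ in $\vp_1\odot(\vp_2\odot\vp_3)$ is $c_U$ plus compositions of coefficients with fewer than $r$ lists. By \ref{U3} and the induction hypothesis, $c_U-c_{U'}$ has the asserted form.

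Any two nonempty proper subsets of $\pi$ are connected by a chain of such inclusions. Indeed, each contains a singleton, and the union of two singletons is proper since $r\ge3$. It therefore suffices to find one $U$ with $c_U=0$. Choose $p$ such that $p$ and $p+1$ lie in different lists $L,L'$. Then $U=\{L,L'\}$ works by \eqref{eq:neighbors}.
\end{proof}

\begin{cor}\label{cor:reduction}
\begin{enumerate}[label=\rm(\roman*)]
\item Two universal products with the same highest coefficients are equal.
\item Fix $k\in[m]$ and suppose that $c(p,q)_k=p_kq_k\,c(\one,\one)_k$ for every highest coefficient $c$ and all $p,q\in R$. Then $(\vp_1\odot\vp_2)^k$ depends only on $\vp_1^k$ and $\vp_2^k$, and so defines a universal product for $m=1$.
\end{enumerate}
\end{cor}

\begin{proof}
Both parts follow from Proposition \ref{prop:reduction}. For (ii), note that the $k$-th coordinate of a composition of highest coefficients depends only on the $k$-th coordinates of its arguments.
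\end{proof}

\subsection{The merging of two algebras}

Let $w$ be a word in two or three algebras, containing letters from each of them. Its \emph{highest part} $\hp{w}\in R$ is the sum of those terms in the expansion of its moment that have exactly one list from each algebra. The following rule adapts a technique of Speicher \cite{Spe}; see also \cite{Mur02,GV}.

\begin{lem}\label{lem:merge}
Let $w$ contain letters from each of $\cA_1,\cA_2,\cA_3$, and let $i\in\{1,2\}$. Suppose that a letter from $\cA_i$ stands next to a letter from $\cA_{i+1}$. Then $\hp w$ can be computed as follows. Regard $\cA_i\star\cA_{i+1}$ as one algebra, take the highest part of $w$ as a word in two algebras, and replace every value $(\vp_i\odot\vp_{i+1})(x)$ in it by $\hp x$.
\end{lem}

\begin{proof}
Treat the two neighbors as one letter of $\cA_i\star\cA_{i+1}$. In each term of the outer expansion, the list containing this letter produces at least two lists under the inner expansion. Every other list produces at least one. A total of three therefore arises exactly when the outer term and the inner term both have two lists.
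\end{proof}

We call this computation \emph{merging} $\cA_i$ and $\cA_{i+1}$.

\section{The classification of natural products}\label{sec:class}

Until Subsection \ref{subsec:proof}, $\odot$ is a natural universal product.

\begin{Notation}
The symbols $a,a',a_j$ denote letters from an algebra $\cA$, and similarly for $\cB$ and $\cC$. A relation such as $\cA<\cC<\cB$ specifies the order of the factors in the product. The algebras are taken to be freely generated by the letters, so the values of $\vp$ on different lists are independent variables in $R$.
\end{Notation}

The \emph{opposite product} $\vp_1\odot^{\rm op}\vp_2:=\vp_2\odot\vp_1$ is natural as well. Any statement proved for all natural products may be applied to it.

\subsection{The words of length three}

\begin{prop}\label{prop:three}
There are unique maps $g,h\colon[m]\to[m]\cup\{0\}$ such that, with $G(u)_k:=u_{g(k)}$ and $H(u)_k:=u_{h(k)}$, we have for $\cA<\cB$
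\begin{equation}\label{eq:three}
\hp{aba'}=G(\vp(b))\,\vp(aa'),\qquad\hp{bab'}=H(\vp(a))\,\vp(bb').
\end{equation}
These maps satisfy \ref{A1}.
\end{prop}

\begin{proof}
Passing to $\odot^{\rm op}$ interchanges the two formulas, so it suffices to treat the first. Put
\[
u=\vp(b),\quad v=\vp(c),\quad p=\vp(aa'),\quad p'=\vp(a'a),\quad q=\vp(cc'),\quad q'=\vp(c'c).
\]
By Lemma \ref{lem:expansion},
\[
\hp{aba'}=X_u(p)+Y_u(p'),
\]
where $X_u,Y_u\colon R\to R$ are linear and depend linearly on $u$. We evaluate three words in the order $\cA<\cC<\cB$.

\step{Step 1: the word $caba'$.}
Regard it as a word in $\cA$ and $\cC\star\cB$. Its moment involves the functional on $\cC\star\cB$ only through the values on $b,c,bc,cb$. By \ref{U2} and \eqref{eq:N}, these do not change when $\cB$ and $\cC$ are interchanged. In the order $\cA<\cB<\cC$, the moment is $v$ times the moment of $aba'$, again by \eqref{eq:N}. Hence $\hp{caba'}=v\hp{aba'}$. On the other hand, merging $\cA$ and $\cC$ gives
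\[
\hp{caba'}=X_u(\hp{caa'})+Y_u(\hp{a'ca})=X_u(vp)+Y_u\bigl(X_v(p')+Y_v(p)\bigr).
\]
Comparing the terms in $p'$ and in $p$, we get
\begin{equation}\label{eq:step1}
vY_u(p')=Y_u(X_v(p')),\qquad vX_u(p)=X_u(vp)+Y_u(Y_v(p)).
\end{equation}

\step{Step 2: the word $acbc'a'$.}
Set $p'=0$. Merging $\cC$ and $\cB$ gives $X_{X_u(q)+Y_u(q')}(p)$. Merging $\cA$ and $\cC$ gives
\[
X_u(\hp{acc'a'})+Y_u(\hp{c'a'ac})=X_u(X_q(p)),
\]
because $\hp{c'a'ac}$ is linear in $p'$. Therefore
\begin{equation}\label{eq:step2}
X_{Y_u(q')}=0,\qquad X_{X_u(q)}=X_u\circ X_q.
\end{equation}

Equations \eqref{eq:step1} and \eqref{eq:step2} hold for all values of the variables. Choosing $v=Y_u(p')$ in the first equation of \eqref{eq:step1}, we have $X_v=0$ and hence $v^2=0$. Since $R$ has no nonzero nilpotent elements, $Y_u=0$ for all $u$. The second equation of \eqref{eq:step1} with $p=\one$ now shows that $X_u$ is multiplication by $G(u):=X_u(\one)$. The second equation of \eqref{eq:step2} becomes
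\begin{equation}\label{eq:GG}
G(G(u)q)=G(u)G(q).
\end{equation}

\step{Step 3: the word $acba'$.}
The two mergings give $G(vu)p=G(u)G(v)p$. So $\chi(u):=G(u)_k$ is a multiplicative linear functional on $R$. If $\chi=0$, put $g(k)=0$. Otherwise let $\nu=(1,2,3,\dots)\in R$. The element $\nu-\chi(\nu)\one$ lies in $\ker\chi$ and is not invertible, so $j:=\chi(\nu)$ belongs to $[m]$. For every $u\in R$, the element $u-u_j\one$ is a multiple of $\nu-j\one$. Hence $\chi(u)=u_j$, and we put $g(k)=j$.

Finally, \eqref{eq:GG} with $q=\one$ gives $G(G(u))=G(u)G(\one)=G(u)$, that is, $g\circ g=g$.
\end{proof}

\subsection{The words of length at least four}

Put
\[
F:=\{k\in[m]:g(k)=h(k)=k\}.
\]
The opposite product has $g$ and $h$ interchanged, and so has the same set $F$. For an alternating word $w$ in $\cA<\cB$ we write
\[
\hp w=\sum_{L,M}t_{L,M}\bigl(\vp(a_L),\vp(b_M)\bigr),
\]
where $L$ and $M$ run over the orderings of the letters from $\cA$ and from $\cB$.

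\begin{lem}\label{lem:insert}
Let $w$ be alternating of length $n\ge4$, let $t=t_{L,M}$, and let $p,q,v\in R$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $k\in F$, then $t(p,q)_k=p_kq_k\,t(\one,\one)_k$.
\item If $w$ begins or ends with a letter from $\cA$, then $t(vp,q)=v\,t(p,q)$.
\item If $n$ is even and $k\notin F$, then $t(p,q)_k=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ have $\ell$ letters from $\cA$. A \emph{slot} is the left side or the right side of one of these letters, so there are $2\ell$ slots. Exactly two slots are ends of the word $a_L$, and at most two are ends of $w$.

Take $\cC<\cA<\cB$ and insert a letter $c$ with $\vp(c)=v$ into a slot. In the new word a letter from $\cC$ is next to one from $\cA$, and a letter from $\cA$ is still next to one from $\cB$. So both mergings are allowed. We evaluate them by \eqref{eq:N} and \eqref{eq:three} and compare the terms in $\vp(a_L)$ and $\vp(b_M)$. The result is
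\begin{equation}\label{eq:slot}
\xi\,t(p,q)=t(\eta p,q),
\end{equation}
where
\[
\xi=\begin{cases}v&\text{if the slot is an end of $w$,}\\H(v)&\text{otherwise,}\end{cases}
\qquad
\eta=\begin{cases}v&\text{if the slot is an end of $a_L$,}\\H(v)&\text{otherwise.}\end{cases}
\]
The left side of \eqref{eq:slot} comes from merging $\cA$ and $\cB$, and the right side from merging $\cC$ and $\cA$.

(i) Choose an end of $a_L$. Since $\xi_k=v_k$ for $k\in F$, we get $t(vp,q)_k=v_kt(p,q)_k$. The opposite product gives the same identity in the second argument.

(ii) If some slot is an end of both $w$ and $a_L$, the claim is \eqref{eq:slot}. Otherwise there is a slot that is an end of $w$ only, and a slot that is an end of $a_L$ only. There is also a slot that is an end of neither. Indeed, for even $n$ only three of the $2\ell=n\ge4$ slots are ends, and for odd $n$ only four of the $2\ell=n+1\ge6$ slots are ends. These three instances of \eqref{eq:slot} yield
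\[
v\,t(p,q)=t(H(v)p,q)=H(v)\,t(p,q)=t(vp,q).
\]

(iii) Exactly one slot is an end of $w$. Thus (ii) applies, and some end of $a_L$ is not an end of $w$. Using that slot we get $H(v)t(p,q)=t(vp,q)=v\,t(p,q)$ for all $v$. Hence $t(p,q)_k=0$ unless $h(k)=k$. By the opposite product, $t(p,q)_k=0$ unless $g(k)=k$.
\end{proof}

For words of odd length we split a letter in two. This device also goes back to \cite{Spe}. Here the splitting has to follow the list $L$, whose order need not be that of the word.

\begin{lem}\label{lem:split}
If $k\notin F$, then $\hp w_k=0$ for every alternating word $w$ in two algebras of length $n\ge4$.
\end{lem}

\begin{proof}
We use induction on $n$. By Lemma \ref{lem:insert}(iii) we may assume $n=2\ell-1$ with $\ell\ge3$. Passing to $\odot^{\rm op}$ if necessary, we may also assume
\[
w=a_1b_1a_2\cdots b_{\ell-1}a_\ell,\qquad\cA<\cB.
\]
The induction hypothesis, \eqref{eq:N} and \eqref{eq:three} give the following fact.
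\begin{enumerate}[label=$(\ast)$]
\item Let $x$ be a word in two algebras of reduced length less than $n$. If the reduced length is at least four, then $\hp x_k=0$. If it is two or three, then $\hp x_k$ involves only the two lists whose letters stand in the same order as in $x$.
\end{enumerate}

Fix $L=(j_1,\dots,j_\ell)$ and $M$. Replace the letter $a_{j_2}$ by a product $yz$ of two new letters, and call the resulting word $w'$. Form the two lists of letters
\[
P=(a_{j_1},y),\qquad Q=(z,a_{j_3},\dots,a_{j_\ell}).
\]
We now reassign these letters to algebras. The list that contains the first letter of $w'$ is placed in $\cA$, and the other list is placed in $\cC$, where $\cA<\cC<\cB$. Both mergings are allowed: $y$ is next to $z$, and each of $P,Q$ contains an unsplit letter, which is next to a letter from $\cB$. Give the value $\one$ to the lists $P$ and $Q$, the value $q$ to $b_M$, and the value zero to all other lists.

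\step{Merging $\cA$ and $\cC$.}
By Lemma \ref{lem:insert}(ii),
\[
\hp{w'}_k=\sum_{L'}t_{L',M}(\hp{a_{L'}},q)_k=\sum_{L'}\hp{a_{L'}}_k\,t_{L',M}(\one,q)_k.
\]
Here $a_{L'}$, with $yz$ in place of $a_{j_2}$, is a word in $\cA$ and $\cC$ with $\ell+1<n$ letters. By $(\ast)$, it contributes only if both $P$ and $Q$ occur in it in their own order. Since $y$ is immediately followed by $z$, this forces $L'=L$. In that case $\hp{a_L}=\one$ by \eqref{eq:N}. Thus $\hp{w'}_k=t_{L,M}(\one,q)_k$.

\step{Merging $\cC$ and $\cB$.}
The word $w'$ begins with a letter from $\cA$. It has $s\in\{2,\ell-1\}$ such letters, and no two of them are neighbors. As a word in $\cA$ and $\cC\star\cB$, it therefore has reduced length $2s-1$ or $2s$, a number between $3$ and $n-1$. If this number is at least four, then $\hp{w'}_k=0$ by $(\ast)$. If it is three, the only list from $\cA$ that occurs consists of the first letter of $w'$ followed by the last. This list is not $P$, because $y$ is not the last letter. It is not $Q$, because $z$ is not the first letter. So again $\hp{w'}_k=0$.

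\vspace{2mm}
We conclude that $t_{L,M}(\one,q)_k=0$. Lemma \ref{lem:insert}(ii) then gives $t_{L,M}(p,q)_k=0$ for all $p$.
\end{proof}

\begin{rem}\label{rem:cfree_zero}
A component given by a c-free product as in \eqref{eq:model}, in particular a free component, has highest part zero on alternating words of length at least four. To see this, give the value zero to all lists except $a_L$ and $b_M$. The moment then equals $t_{L,M}(\vp(a_L),\vp(b_M))$. Every letter is centered for every functional, so the component vanishes by \eqref{eq:CF}.
\end{rem}

\begin{prop}\label{prop:long}
There is a unique set $T\subseteq F$, with indicator $e\in R$, such that
\begin{equation}\label{eq:long}
\hp w=e\,\vp(a_1a_2\cdots)\,\vp(b_1b_2\cdots)
\end{equation}
for every alternating word $w$ in $\cA$ and $\cB$ of length at least four. Here the letters from each algebra are numbered from left to right.
\end{prop}

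\begin{proof}
The coordinates outside $F$ are covered by Lemma \ref{lem:split}. Let $k\in F$. By Lemma \ref{lem:insert}(i) and Corollary \ref{cor:reduction}(ii), the $k$-th component is a natural universal product for $m=1$. By \eqref{eq:three}, neither $\hp{aba'}_k$ nor $\hp{bab'}_k$ vanishes identically. In view of \eqref{eq:aba}, this excludes the Boolean, monotone and antimonotone products. By Theorem \ref{thm:Muraki} the component is the tensor product or the free product. Let $T$ be the set of those $k\in F$ for which it is the tensor product. Then \eqref{eq:long} holds on $T$ by definition, and on $F\setminus T$ by Remark \ref{rem:cfree_zero}.
\end{proof}

\subsection{The admissibility}

\begin{prop}\label{prop:admissible}
The triple $(g,h,T)$ of Propositions \ref{prop:three} and \ref{prop:long} is admissible.
\end{prop}

\begin{proof}
We already know \ref{A1} and $T\subseteq F$. The latter gives
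\begin{equation}\label{eq:eG}
eG(u)=eu=eH(u),\qquad u\in R.
\end{equation}
The opposite product has the triple $(h,g,T)$, so it suffices to prove one half of each remaining condition.

\step{Condition \ref{A3}.}
Consider $caba'b'c'$ in the order $\cC<\cA<\cB$, with $\vp(aa')=\vp(bb')=\vp(cc')=\one$. Merging $\cA$ and $\cB$ gives $G(\hp{aba'b'})=G(e)$. Merging $\cC$ and $\cA$ gives, by \eqref{eq:long} for length five, $e\hp{caa'c'}=eG(\one)=e$. Hence $G(e)=e$, which means that $g(k)\in T$ if and only if $k\in T$.

\step{Condition \ref{A2}.}
Consider $w=caba'c'$ with $\vp(b)=u$ and $\vp(aa')=\vp(cc')=\one$. We claim that $\hp w$ is the same in the orders $\cA<\cC<\cB$ and $\cA<\cB<\cC$.

Expand the moment of $w$ as a word in $\cA$ and $\cB\star\cC$. A term can contribute to $\hp w$ only if $a,a'$ form one list and $c,c'$ lie in a common list. If $b$ forms a list by itself, the contribution does not depend on the order of $\cB$ and $\cC$, by \ref{U2}. The terms in which $b,c,c'$ form one list contribute $e\hp{cbc'}$, by \eqref{eq:long}. This equals $eG(u)$ in the first order and $eH(u)$ in the second, so the claim follows from \eqref{eq:eG}.

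In the first order, merging $\cA$ and $\cC$ gives $\hp w=G(u)\hp{caa'c'}=G(u)H(\one)$. In the second order, merging $\cA$ and $\cB$ gives $\hp w=H(\hp{aba'})=H(G(u))$. If $h(k)\ne0$, the $k$-th coordinates are $u_{g(k)}$ and $u_{g(h(k))}$. Since $u$ is arbitrary, $g(h(k))=g(k)$.
\end{proof}

\subsection{The proof of the main theorem}\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:model} shows that every admissible triple defines a universal product and that (iii) implies (i) and (ii). By \eqref{eq:aba} and Remark \ref{rem:cfree_zero}, the triple that Propositions \ref{prop:three} and \ref{prop:long} attach to $\odot_{g,h,T}$ is $(g,h,T)$ itself. So different triples give different products.

\step{(ii) $\Rightarrow$ (iii).}
Let $(g,h,T)$ be the triple attached to $\odot$. It is admissible by Proposition \ref{prop:admissible}, so $\odot_{g,h,T}$ is a natural universal product with the same triple. By \eqref{eq:N}, \eqref{eq:three} and \eqref{eq:long}, the two products have the same highest coefficients. They are equal by Corollary \ref{cor:reduction}(i).

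\step{(i) $\Rightarrow$ (ii).}
For $m=1$ this implication is in \cite{BGS05}. By Lemma \ref{lem:expansion}, the moments of $ab$ and $ba$ depend only on $\vp_1(a)$ and $\vp_2(b)$. We may therefore take $\cA_1=\cA_2=R$, with complex conjugation as involution, and $\vp_1=\vp_2=\mathrm{id}$. The components are $\ast$-characters, so the unital extension $\omega$ of $(\vp_1\odot\vp_2)^k$ is a state. For $x=a-a_k1\in\wh\cA_1$ we have $\omega(x^*x)=\omega(xx^*)=0$ by \ref{U2}. The Cauchy--Schwarz inequality gives $\omega(xb)=\omega(bx)=0$. Hence $\omega(ab)=\omega(ba)=a_kb_k$.
\end{proof}

\begin{rem}
The proof shows that a natural product is determined by its moments of length at most four. It also shows that $\odot_{g,h,T}$ is symmetric if and only if $g=h$. In that case only tensor, free, Boolean and c-free products occur in Corollary \ref{cor:ten}.
\end{rem}

\section{Variants of the axioms}\label{sec:variants}

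\subsection{Products defined for states only}

The proof of Lemma \ref{lem:expansion} prescribes moments arbitrarily, which is impossible for states. We obtain the expansion from invariant theory instead.

\begin{lem}\label{lem:states}
Let $m$ be finite. Every universal product of states has an expansion of the form \eqref{eq:expansion}.
\end{lem}

\begin{proof}
Fix $\bfi\in\{1,2\}^n$. We use the following observation twice.
\begin{enumerate}[label=(V)]
\item Suppose that the letters from $\cA_i$ lie in a $\ast$-subalgebra that is a direct sum $\cD'\oplus\cD''$ of $\ast$-algebras, that $\vp_i$ vanishes on $\cD''$, and that one letter lies in $\cD''$. Then the moment is zero.
\end{enumerate}
Indeed, the restriction of $\vp_i$ factors through the projection onto $\cD'$. This is a $\ast$-homomorphism that annihilates one letter, so \ref{U1} applies.

\step{Step 1: reduction to matrices.}
By the GNS construction and \ref{U1}, we may assume that $\cA_i=\bigoplus_{j\in[m]}\mathcal L^*(H_i^j)$, where $\mathcal L^*(H)$ is the $\ast$-algebra of adjointable operators on a pre-Hilbert space $H$, and that $\vp_i^j$ is given by a unit vector $\xi_i^j\in H_i^j$.

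Fix $i$ and put $N=2n+1$. Let $P_l\in\cA_i$ be, in the $j$-th summand, the orthogonal projection onto the finite-dimensional space spanned by the vectors $x_1\cdots x_s\xi_i^j$, where $0\le s\le l$ and each $x_r$ is a letter from $\cA_i$ or the adjoint of one. Put
\[
E_0=P_0,\qquad E_l=P_l-P_{l-1}\quad(l\in[N]),\qquad E_{N+1}=1-P_N.
\]
For a letter $a_p\in\cA_i$ we have $E_la_pE_{l'}=0$ whenever $|l-l'|\ge2$. Write each such letter as the sum of its pieces $E_la_pE_{l'}$ with $|l-l'|\le1$, and expand the moment by multilinearity.

A term of this expansion uses at most $2n$ of the projections $E_l$, so it omits some $E_l$ with $l\in[N]$. Each of its pieces then lies in $\cD'=P_{l-1}\cA_iP_{l-1}$ or in $\cD''=(1-P_l)\cA_i(1-P_l)$. By (V), every term that uses $E_{N+1}$ vanishes. Hence replacing each $a_p\in\cA_i$ by $P_Na_pP_N$ does not change the moment. It does not change the values $\vp(a_L)$ either.

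Doing this for $i=1,2$ and applying \ref{U1}, we may assume that both algebras are
\[
\cM_D=\bigoplus_{j\in[m]}\mathcal L^*(\comp\xi\oplus\comp^D)
\]
for some $D\ge n$, with the vector states given by $\xi$.

\step{Step 2: invariant theory.}
By \ref{U1}, the moment is a multilinear form in the letters that is invariant under conjugation by $U(D)$, separately in each of the $2m$ summands. The first fundamental theorem of invariant theory says that the $U(D)$-invariant linear forms on a tensor product of copies of $\comp^D$ and its dual are spanned by the complete contractions \cite[Section 5.3]{GW}. Let $Q$ be the projection onto $\comp^D$. It follows that the moment is a linear combination of products of \emph{paths} and \emph{cycles},
\[
\langle\xi,a_{p_1}Qa_{p_2}Q\cdots Qa_{p_s}\xi\rangle
\qquad\text{and}\qquad
\operatorname{Tr}(Qa_{p_1}Qa_{p_2}\cdots Qa_{p_s}).
\]
Each factor is evaluated in one summand, and each letter occurs exactly once in each product.

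Given one such product, choose the letters to be matrix units in the appropriate summands. Use $\xi$ at the ends of the paths and a different basis vector of $\comp^D$ for each occurrence of $Q$. The given product then has value one and all other products have value zero. So its coefficient is the moment of these matrix units. By \ref{U1} for the inclusion $\cM_D\subseteq\cM_{D+1}$, this coefficient does not depend on $D$.

If the product contains a cycle, let $\cD''$ be the corner corresponding to the basis vectors used in that cycle, and let $\cD'$ be the complementary corner. By (V) the coefficient is zero. Thus only products of paths remain. Since $1-Q$ is the projection onto $\comp\xi$, each path is a signed sum of products of values $\vp^j(a_L)$, in which every letter of the path occurs once. This is an expansion of the form \eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:states}]
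Use the expansion of Lemma \ref{lem:states} on alternating words to define a product for all $m$-algebraic probability spaces. This extension satisfies \ref{U1} and \ref{U2}. On a word with $n$ letters, both sides of \ref{U3} are polynomials in the values $\vp_i^j(a_L)$, and they agree for restricted states.

Every family of such values is attained by states. To see this, fix $i,j$ and let $K$ be the free unital algebra on the letters from $\cA_i$, modulo the monomials of length greater than $n$. Let $f$ be a unital linear functional on $K$ with the prescribed values. Choose an inner product on $K$ for which $1$ is a unit vector orthogonal to $\ker f$. The operators of left multiplication then satisfy $\langle1,a_L1\rangle=f(a_L)$. Now take the direct sum over $j$.

So the extension satisfies \ref{U3} and is a positive universal product. The same observation and Lemma \ref{lem:expansion} show that it is the only universal product extending the given one. Theorem \ref{thm:main} completes the proof.
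\end{proof}

\subsection{Products for unital algebras}

The $\alpha$-free product is formulated in \cite{Has} for unital algebras. A \emph{unital universal product} is defined by \ref{U1}--\ref{U3} with unital algebras, unital functionals, unital homomorphisms and the unital free product.

\begin{cor}
The unital universal products that preserve states or satisfy \eqref{eq:N} correspond bijectively to the admissible triples for which $g$ and $h$ map $[m]$ into $[m]$. They are given by \eqref{eq:model} without the unitizations.
\end{cor}

\begin{proof}
Each such triple gives a unital universal product with both properties, by the proof of Proposition \ref{prop:model}. Conversely, let $\square$ be a unital universal product with one of the two properties. The restriction of $\wh\vp_1\mathbin{\square}\wh\vp_2$ to $\cA_1\star\cA_2$ is a positive or natural universal product, hence equal to some $\odot_{g,h,T}$.

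For unital $(\cA_i,\vp_i)$, the canonical surjection $\wh\cA_i\to\cA_i$ pulls $\vp_i$ back to $\wh\vp_i$. By \ref{U1}, the products $\square$ and $\odot_{g,h,T}$ therefore agree on all words. In particular the triple determines $\square$. Evaluate both on $a1_{\cA_2}a'$ with $\vp(a)=\vp(a')=0$ and $\vp(aa')=\one$. This gives $\one=G(\one)$, so $g$ does not take the value $0$ on $[m]$. The same holds for $h$.
\end{proof}

\subsection{Products that are neither positive nor natural}

One may ask for a similar list under \ref{U1}--\ref{U3} alone. The following examples show that there is none.

\begin{exa}
Let $m=2$ and let $(\lambda_n)_{n\ge2}$ be any complex sequence. On alternating words $w$ of length $n\ge2$ define
\[
(\vp_1\odot\vp_2)^1(w)=0,\qquad(\vp_1\odot\vp_2)^2(w)=\lambda_n(\vp_1^1\otimes\vp_2^1)(w),
\]
and on single letters use \ref{U2}. Then \ref{U1} holds. Both sides of \ref{U3} vanish on words involving all three algebras, and they agree on the other words. So the universal products for two functionals contain a family with infinitely many free parameters.
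\end{exa}

\begin{exa}
For any associative bilinear multiplication $\circ$ on $\comp^m$, the Boolean rule
\[
(\vp_1\odot\vp_2)(a_1\cdots a_n)=\vp(a_1)\circ\cdots\circ\vp(a_n)
\]
on alternating words is a universal product, from which $\circ$ can be recovered. An unrestricted classification would thus include that of all $m$-dimensional associative algebras.
\end{exa}

\end{document}
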